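\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem A}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,d}

\title{An elementary construction of the\\
Asymptotic Mean Value Laplacian in step two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudoin, Junn\'e and Tewodrose proved that, on an equiregular sub-Riemannian
manifold of step at most two with a smooth positive measure, the rescaled means
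of a test function over small metric balls converge pointwise and in
$L^p_{\mathrm{loc}}$. Their proof relies on subanalytic geometry, o-minimal
integration and a quantitative Goh condition. We give a short, self-contained
proof that uses none of these. We differentiate the rescaled squared distance
with respect to the scale at almost every point, and integrate in polar
coordinates. The argument also shows that the convergence is locally uniform
and that the limit is continuous.
\end{abstract}

\tableofcontents

\section{Introduction}

The Laplacian of a smooth function on $\R^n$ can be recovered from its means
over small balls:
\[
  \lim_{h\downarrow0}\frac1{h^2}\fint_{B(x,h)}\bigl(f(q)-f(x)\bigr)\dd q
  =\frac{\Delta f(x)}{2(n+2)}.
\]
The expression on the left needs only a distance and a measure. On a
sub-Riemannian manifold $(M,\D,g)$ with Carnot--Carath\'eodory distance $d$ and
a smooth positive measure $\mu$, it becomes
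\begin{equation}\label{eq:A}
  A_hf(x):=\frac1{h^2}\fint_{B(x,h)}\bigl(f(q)-f(x)\bigr)\dd\mu(q).
\end{equation}
Its limit, if there is one, is the Asymptotic Mean Value (AMV) Laplacian of
$f$. The linear part of $f$ enters \eqref{eq:A} with a factor $1/h$. To obtain
a limit one must therefore know the shape of a small ball to one order beyond
the nilpotent approximation.

Baudoin, Junn\'e and Tewodrose \cite[Theorem~A]{BJT} proved that the limit
exists in step at most two. We give a simpler proof of their theorem, in the
following stronger form.

\begin{maintheorem}
Suppose that $(M,\D,g)$ is a smooth equiregular sub-Riemannian manifold of step
at most two and that $\mu$ is a smooth positive measure on $M$. For every
$f\in C^\infty(M)$, the functions $A_hf$ converge as $h\downarrow0$, uniformly
on compact sets, to a continuous function $\mathcal A_\mu f$. In particular,
they converge at every point and in $L^p_{\mathrm{loc}}(M,\mu)$ for
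$1\le p<\infty$.
\end{maintheorem}

The last sentence, for $f\in C_c^\infty(M)$, is the theorem of \cite{BJT}.
Locally uniform convergence and continuity of the limit are not obtained there;
see \cite[Remark~3.2]{BJT}. The limit is given by \eqref{eq:limit} and
\eqref{eq:Lambda} below.

\subsection*{From metric balls to endpoint maps}
In exponential coordinates at $x$, dilated by $1/h$, the ball $B(x,h)$ becomes
a set $B_{x,h}\subset\R^n$. It is the image of the unit ball of $L^2$ under an
endpoint map $E_{x,h}$ that is smooth in $(x,h)$, including at $h=0$.
Equivalently, $B_{x,h}=\{c_{x,h}<1\}$, where $c_{x,h}(\xi)$ is the infimum of
the energies of the controls that reach $\xi$. Section~\ref{sec:setup} sets this
up and reduces Theorem~A to the convergence of the horizontal first moments
$h^{-1}\int_{B_{x,h}}\xi_i\dd\xi$.

\subsection*{The first variation of the balls}
Section~\ref{sec:moments} proves this convergence in three steps.
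\begin{enumerate}
\item In a group of step two, adding a constant and a few loops to a control
moves its endpoint by any small vector $\eta$ at an energy cost $O(|\eta|)$.
With Brouwer's theorem, this gives $|c_{x,h}-c_{x,0}|\le Ch$.
\item By the theorems of Rademacher and Sard, almost every $\xi$ is reached at
$h=0$ by a unique minimizing control, which is a regular point of the endpoint
map. For such $\xi$, the implicit function theorem differentiates
$c_{x,h}(\xi)$ at $h=0$.
\item Dominated convergence in polar coordinates then differentiates the first
moments at $h=0$.
\end{enumerate}

In \cite{BJT}, the estimate of the first step is derived from Rifford's
approximate Goh condition \cite{Rifford} and nonsmooth analysis. The limit is
then obtained by passing to an analytic jet of the structure and applying
subanalyticity of the distance \cite{AS}, tame integration \cite{CM} and
o-minimality. We need none of these, nor the ball-box theorem or the convergence
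theorem for nilpotent approximations. Besides the Chow--Rashevskii theorem and
the implicit function theorem, we quote three classical facts:
\begin{itemize}
\item a continuous self-map of a closed Euclidean ball has a fixed point
(Brouwer);
\item a locally Lipschitz function on $\R^n$ is differentiable almost
everywhere (Rademacher);
\item the critical values of a smooth map $\R^n\to\R^n$ form a null set (Sard).
\end{itemize}

\subsection*{Literature}
The AMV Laplacian of a metric measure space is studied in \cite{MT}, which
includes the first Heisenberg group, and gauge balls in Carnot groups are
treated in \cite{AKS}. The closest work is \cite{BJT}. We take from it the
notation, the reduction to first moments and the form of the limit operator,
and we reprove what we use.

The loops in Lemma~\ref{lem:loops} are due to Le Donne, Nalon, Nicolussi Golo
and Ryoo \cite[Lemma~3.1]{LNNR}, who used them to study nilpotent groups at
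large scales. We add only a horizontal shift and continuity in $\eta$, which
the fixed-point argument requires. Lipschitz continuity of the squared distance
in step two goes back to Agrachev and Lee \cite{AL}. Rizzi and Rovelli
\cite[Proposition~3.2]{RR} recently obtained Lipschitz dependence on the scale
under a more general index condition, by second variations and
subdifferentials. The joint use of the theorems of Rademacher and Sard in
Lemma~\ref{lem:generic} is known; see \cite[Section~2.1]{BR} and the earlier
papers \cite{RT,Agrachev}. Proposition~\ref{prop:derivative} is an envelope
argument of the kind introduced by Danskin \cite{Danskin}. In contact dimension
three, the volume of small balls is expanded by perturbing the nilpotent
approximation in \cite{BBL}. Our contribution is to show that these elementary
devices suffice for the first variation of the balls in every equiregular
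structure of step two.

\section{Endpoint maps, tangent balls and the reduction to first moments}
\label{sec:setup}

Throughout, $M$ is connected of dimension $n$, the subbundle $\D$ has rank $k$,
and $\D+[\D,\D]=TM$. The Riemannian case $k=n$ is allowed. By the
Chow--Rashevskii theorem, $d$ is finite and induces the topology of $M$; see
\cite[Chapter~3]{ABB}.

We fix $x_0\in M$ and work in a small coordinate ball $O$ around $x_0$. Its
closure is compact and lies in the domain of all the objects introduced below,
and $|x-\tilde x|$ is measured in its coordinates. All estimates are uniform
for $x\in O$.

\subsection{Rescaled endpoint maps}

Near $x_0$, choose a frame $X_1,\dots,X_n$ of $TM$ such that $X_1,\dots,X_k$ is
an orthonormal frame of $\D$ and, for each $a>k$,
\[
  X_a\equiv[X_{i_a},X_{j_a}]\pmod{\D}\qquad\text{for some }i_a,j_a\le k.
\]
The maps $\Phi_x(z):=\exp(\sum_az_aX_a)(x)$ depend smoothly on $(x,z)$ and are
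charts on a common neighborhood of $0\in\R^n$. We write
\[
  z=(z_H,z_V)\in\R^k\times\R^{n-k},\qquad \delta_hz:=(hz_H,h^2z_V),\qquad
  Q:=2n-k,
\]
and denote by $e_1,\dots,e_k$ and $e_{k+1},\dots,e_n$ the standard bases of the
two factors. Let $\omega_x:\R^k\times\R^k\to\R^{n-k}$ be the skew-symmetric
bilinear map for which $\omega_x(e_i,e_j)$ consists of the last $n-k$
components of $[X_i,X_j](x)$ in the frame. Then
\begin{equation}\label{eq:generating}
  \omega_x(e_{i_a},e_{j_a})=e_a,\qquad a>k.
\end{equation}

A \emph{control} is an element $u$ of $\U:=L^2([0,1];\R^k)$, and its
\emph{energy} is $\|u\|^2$. Put $y_u(t):=\int_0^tu$ and
\begin{equation}\label{eq:model}
  \widehat E_x(u):=\Bigl(y_u(1),\ \frac12\int_0^1\omega_x(y_u,u)\dd t\Bigr).
\end{equation}
This is the endpoint map of the tangent Carnot group at $x$, in exponential
coordinates.

Let $Y_a:=(\Phi_x^{-1})_*X_a$. For small $u$, solve
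$\dot z=\sum_{j\le k}u_jY_j(z)$ with $z(0)=0$, and set $F_x(u):=z(1)$. After
shrinking $O$, the map $(x,u)\mapsto F_x(u)$ is smooth on
$O\times\{\|u\|<r_0\}$ for some $r_0>0$. This follows from the implicit
function theorem, applied to the integral equation for $z\in C([0,1];\R^n)$.

The trajectory of $u$ has length at most $\|u\|$. Conversely, a short
horizontal curve starting near $x_0$ stays in the chart, and when it is
parametrized at constant speed its length equals the norm of its control. Thus,
for $O$ and $r_0$ small enough,
\begin{equation}\label{eq:ball}
  \Phi_x^{-1}\bigl(B(x,h)\bigr)=\{F_x(u):\|u\|<h\},\qquad 0<h<r_0.
\end{equation}
For $h>0$ and $h\|u\|<r_0$, define $E_{x,h}(u):=\delta_{1/h}F_x(hu)$.

\begin{lemma}[Smoothness in the scale]\label{lem:smooth}
The map $(x,h,u)\mapsto E_{x,h}(u)$ extends smoothly to the set
$\{x\in O,\ |h|\,\|u\|<r_0\}$, with $E_{x,0}=\widehat E_x$. For every $R>0$
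there is $C_R$ such that
\begin{equation}\label{eq:close}
  |E_{x,h}(u)-\widehat E_{\tilde x}(u)|\le C_R\bigl(h+|x-\tilde x|\bigr)
\end{equation}
whenever $x,\tilde x\in O$, $\|u\|\le R$ and $0\le h<r_0/R$.
\end{lemma}

\begin{proof}
The curve $t\mapsto tz$ is an integral curve of $\sum_az_aY_a$, so
$\sum_az_aY_a(z)=z$. The linear and quadratic terms of this identity give
$Y_a(0)=e_a$ and $\partial_aY_b(0)=-\partial_bY_a(0)$. Hence
$[Y_a,Y_b](0)=2\partial_aY_b(0)$ and
\[
  Y_j(z)=e_j+\frac12\sum_{a=1}^nz_a[Y_a,Y_j](0)+O(|z|^2).
\]
The trajectory of $u$ satisfies $z(t)=O(\|u\|)$, and therefore
$z(t)=(y_u(t),0)+O(\|u\|^2)$. Substituting this in its equation gives
\[
  F_x(u)_H=\widehat E_x(u)_H+O(\|u\|^2),\qquad
  F_x(u)_V=\widehat E_x(u)_V+O(\|u\|^3).
\]
Since $\widehat E_x(hu)=\delta_h\widehat E_x(u)$ and $\omega_x$ is Lipschitz in
$x$, we obtain \eqref{eq:close}. These expansions also show that $F_x(0)=0$ and
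$DF_x(0)_V=0$. By Taylor's formula,
\[
  E_{x,h}(u)=\Bigl(\int_0^1\bigl(DF_x(shu)[u]\bigr)_H\dd s,\
  \int_0^1(1-s)\bigl(D^2F_x(shu)[u,u]\bigr)_V\dd s\Bigr).
\]
The right side is the required smooth extension. By \eqref{eq:close} it equals
$\widehat E_x(u)$ at $h=0$.
\end{proof}

For $h\ge0$ and $\xi\in\R^n$, define
\[
  c_{x,h}(\xi):=\inf\bigl\{\|u\|^2:\ h\|u\|<r_0,\ E_{x,h}(u)=\xi\bigr\},
  \qquad B_{x,h}:=\{c_{x,h}<1\},\qquad \widehat B_x:=B_{x,0},
\]
with $\inf\emptyset=\infty$. For $0\le h<r_0/2$, the sets $B_{x,h}$ lie in one
bounded set, by \eqref{eq:close}. For $0<h<r_0$, \eqref{eq:ball} says that
$B_{x,h}=\delta_{1/h}\Phi_x^{-1}(B(x,h))$. The set $\widehat B_x$ is the open
unit ball of the tangent group.

We record two symmetries. First, $E_{x,h}(ru)=\delta_rE_{x,rh}(u)$, so
\begin{equation}\label{eq:scaling}
  c_{x,h}(\delta_r\xi)=r^2c_{x,rh}(\xi),\qquad r>0.
\end{equation}
Second, replacing $u(t)$ by $-u(1-t)$ preserves the energy and changes the sign
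of \eqref{eq:model}. Hence $\widehat B_x=-\widehat B_x$, and
\begin{equation}\label{eq:centered}
  \int_{\widehat B_x}\xi_a\dd\xi=0,\qquad 1\le a\le n.
\end{equation}

\subsection{Reduction to first moments}

The notation $(x,h)\to(x_0,0)$ will always mean that $x\to x_0$ and
$h\downarrow0$ jointly. Write $\Phi_x^*\mu=J_x(z)\dd z$, and set
\[
  \beta_j(x):=\partial_j\log J_x(0),\qquad
  C_{ij}(x):=\fint_{\widehat B_x}\xi_i\xi_j\dd\xi,\qquad 1\le i,j\le k.
\]
The next statement is the computation of \cite[Section~2.3]{BJT}, with a moving
center.

\begin{proposition}[From moments to the operator]\label{prop:reduction}
Suppose that, as $(x,h)\to(x_0,0)$,
\begin{equation}\label{eq:moments}
  |B_{x,h}\mathbin\triangle\widehat B_{x_0}|\longrightarrow0,\qquad
  \frac1h\int_{B_{x,h}}\xi_i\dd\xi\longrightarrow\Lambda_i(x_0)\in\R
  \quad(1\le i\le k).
\end{equation}
Then, for every $f\in C^\infty(M)$, $A_hf(x)$ converges as $(x,h)\to(x_0,0)$ to
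the value at $x_0$ of
\begin{equation}\label{eq:limit}
  \mathcal A_\mu f:=\frac12\sum_{i,j=1}^kC_{ij}X_iX_jf
  +\sum_{i=1}^k\Bigl(\frac{\Lambda_i}{|\widehat B|}
  +\sum_{j=1}^kC_{ij}\beta_j\Bigr)X_if.
\end{equation}
\end{proposition}

\begin{proof}
With $Z=\sum_az_aX_a$, we have
$f(\Phi_x(z))=f(x)+Zf(x)+\frac12Z^2f(x)+O(|z|^3)$. For bounded $\xi$, we also
have $J_x(\delta_h\xi)/J_x(0)=1+h\sum_{j\le k}\beta_j\xi_j+O(h^2)$. Therefore
\[
\begin{split}
  \frac{f(\Phi_x(\delta_h\xi))-f(x)}{h^2}\,\frac{J_x(\delta_h\xi)}{J_x(0)}
  ={}&\frac1h\sum_{i\le k}\xi_iX_if+\sum_{a>k}\xi_aX_af\\
  &+\sum_{i,j\le k}\xi_i\xi_j\Bigl(\frac12X_iX_jf+\beta_jX_if\Bigr)+O(h),
\end{split}
\]
with all coefficients evaluated at $x$. The number $A_hf(x)$ is the integral of
this expression over $B_{x,h}$, divided by
\[
  \int_{B_{x,h}}\frac{J_x(\delta_h\xi)}{J_x(0)}\dd\xi
  \longrightarrow|\widehat B_{x_0}|>0.
\]
Each term converges by \eqref{eq:moments}, and the sum over $a>k$ contributes
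nothing in the limit by \eqref{eq:centered}.
\end{proof}

\section{Convergence of the first moments}\label{sec:moments}

\begin{theorem}[First moments in step at most two]\label{thm:moments}
The limits \eqref{eq:moments} hold at every $x_0\in M$.
\end{theorem}

We first bound the difference quotient $(c_{x,h}-c_{x,0})/h$, then show that it
converges almost everywhere, and finally integrate.

\subsection{A linear estimate for the energy}

The following lemma adapts \cite[Lemma~3.1]{LNNR}.

\begin{lemma}[Moving the endpoint]\label{lem:loops}
There is a constant $C$ with the following property. For every $x\in O$ and
$u\in\U$, there is a continuous map $\R^n\ni\eta\mapsto u_\eta\in\U$ such that
\[
  \widehat E_x(u_\eta)=\widehat E_x(u)+\eta,\qquad
  \|u_\eta\|^2\le\|u\|^2+C\bigl(1+\|u\|+|\eta|\bigr)|\eta|.
\]
\end{lemma}

\begin{proof}
Fix pairwise disjoint sets $N_a$, $k<a\le n$, each consisting of $2k+2$
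positive integers. By counting dimensions, there is for each $a$ a nonzero
trigonometric polynomial
\[
  \phi_a(t)=\sum_{\nu\in N_a}\alpha_\nu e^{2\pi\mathrm i\nu t}
\]
orthogonal in $L^2([0,1];\mathbb C)$ to $2k+1$ real functions: the function
$t$, the components of $u$, and the components of $y_u$. Normalize it by
$\sum_{\nu\in N_a}|\alpha_\nu|^2/(4\pi\nu)=1$, so that
$\|\phi_a\|^2\le4\pi\max N_a$. For $b\in\R^{n-k}$, set
\[
  v_b:=\sum_{a>k}|b_a|^{1/2}
  \bigl(\operatorname{Re}\phi_a\,e_{i_a}
  +\sgn(b_a)\operatorname{Im}\phi_a\,e_{j_a}\bigr).
\]
This control has mean zero, is continuous in $b$, and satisfies
$\|v_b\|^2\le C|b|$. The plane loop with velocity
$\alpha e^{2\pi\mathrm i\nu t}$ encloses the signed area
$|\alpha|^2/(4\pi\nu)$, and distinct frequencies give no cross terms in
\eqref{eq:model}. Thus \eqref{eq:generating} yields $\widehat E_x(v_b)=(0,b)$.

Now add the constant $\eta_H$ to $u$, and put $w:=u+\eta_H$. Since
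$y_w=y_u+t\eta_H$ and $\omega_x$ is skew,
\[
  \widehat E_x(w)=\widehat E_x(u)+(\eta_H,\ell\eta_H),
\]
where $\ell$ is a linear map of norm at most $C\|u\|$. Every component of $v_b$
is orthogonal to every component of $w$ and of $y_w$. As $y_{v_b}$ vanishes at
$0$ and $1$, integration by parts gives
\[
  \int_0^1\omega_x(y_{v_b},w)\dd t=\int_0^1\omega_x(y_w,v_b)\dd t=0.
\]
Consequently,
\[
  \widehat E_x(w+v_b)=\widehat E_x(w)+(0,b),\qquad
  \|w+v_b\|^2=\|w\|^2+\|v_b\|^2.
\]
Take $u_\eta:=w+v_b$ with $b:=\eta_V-\ell\eta_H$.
\end{proof}

\begin{proposition}[Linear estimate]\label{prop:linear}
For every bounded set $K\subset\R^n$ there are $C,\tau_0>0$ such that
\[
  |c_{x,h}(\xi)-c_{\tilde x,0}(\tilde\xi)|\le C\tau,\qquad
  \tau:=h+|x-\tilde x|+|\xi-\tilde\xi|,
\]
whenever $x,\tilde x\in O$, $\xi,\tilde\xi\in K$, $h\ge0$ and $\tau\le\tau_0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:loops} with $u=0$ gives $R$ such that
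$c_{\tilde x,0}\le R^2-2$ on $K$ for all $\tilde x\in O$. Put
$G:=E_{x,h}-\xi+\tilde\xi$, so that $c_{x,h}(\xi)$ is the infimum of the
energies of the solutions of $G(u)=\tilde\xi$. For small $\tau$, the map $G$ is
defined on $\{\|u\|\le R+1\}$, and there \eqref{eq:close} gives
\[
  |G-\widehat E_{\tilde x}|\le\varepsilon:=C_1\tau.
\]
If $\|u\|\le R$ and $|\eta|\le\varepsilon\le1$, then Lemma~\ref{lem:loops} at
the point $\tilde x$ gives $\|u_\eta\|^2\le\|u\|^2+C_2\varepsilon$. We take
$\tau_0$ so small that $\varepsilon\le1$ and $C_2\varepsilon\le1$. In
particular, $\|u_\eta\|\le R+1$.

Suppose that $\widehat E_{\tilde x}(u)=\tilde\xi$ and $\|u\|\le R$. The
continuous map
\[
  \eta\longmapsto\widehat E_{\tilde x}(u_\eta)-G(u_\eta)
\]
sends the ball $\{|\eta|\le\varepsilon\}$ into itself, so it has a fixed point
$\eta$ by Brouwer's theorem. At this point,
$G(u_\eta)=\widehat E_{\tilde x}(u_\eta)-\eta=\tilde\xi$. Taking the infimum
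over $u$ gives
\[
  c_{x,h}(\xi)\le c_{\tilde x,0}(\tilde\xi)+C_2\varepsilon<R^2.
\]
Conversely, suppose that $G(u)=\tilde\xi$ and $\|u\|\le R$. Then
$\eta:=\tilde\xi-\widehat E_{\tilde x}(u)$ has norm at most $\varepsilon$, and
$\widehat E_{\tilde x}(u_\eta)=\tilde\xi$. Taking the infimum over $u$ gives
$c_{\tilde x,0}(\tilde\xi)\le c_{x,h}(\xi)+C_2\varepsilon$.
\end{proof}

\subsection{Differentiability at almost every endpoint}

From now on we abbreviate $\widehat E:=\widehat E_{x_0}$,
$\hat c:=c_{x_0,0}$ and $\omega:=\omega_{x_0}$.

\begin{lemma}[Generic endpoints]\label{lem:generic}
For almost every $\xi\in\R^n$ there is a control $u_\xi$ with
$\widehat E(u_\xi)=\xi$ such that:
\begin{enumerate}
\item[\textup{(i)}] if $\widehat E(u_j)\to\xi$ and $\|u_j\|^2\to\hat c(\xi)$,
then $u_j\to u_\xi$ in norm;
\item[\textup{(ii)}] $D\widehat E(u_\xi):\U\to\R^n$ is onto.
\end{enumerate}
\end{lemma}

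\begin{proof}
If $u_j\to u$ weakly, then $y_{u_j}\to y_u$ uniformly, and so
$\widehat E(u_j)\to\widehat E(u)$. Hence any sequence as in (i) has a
subsequence converging weakly to a \emph{minimizer}, that is, a control $u$
with $\widehat E(u)=\xi$ and $\|u\|^2=\hat c(\xi)$. The norms converge too, so
the subsequence converges strongly. Thus minimizers exist, and (i) holds
whenever the minimizer is unique.

The function $\hat c$ is locally Lipschitz by Proposition~\ref{prop:linear}. By
Rademacher's theorem, we may assume that it is differentiable at $\xi$. Write
$\nabla\hat c(\xi)=2(\kappa,\lambda)\in\R^k\times\R^{n-k}$, and let $u$ be a
minimizer. The nonnegative function $v\mapsto\|v\|^2-\hat c(\widehat E(v))$
vanishes at $u$, so its differential there is zero. Differentiating
\eqref{eq:model} and integrating by parts, we find
\[
  \int_0^1u\cdot v\dd t=(\kappa,\lambda)\cdot D\widehat E(u)v
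  =\int_0^1\Bigl(\kappa\cdot v
  +\lambda\cdot\omega\bigl(y_u-\tfrac12\xi_H,v\bigr)\Bigr)\dd t
  \qquad(v\in\U).
\]
Define the matrix $\Omega_\lambda$ by
$(\Omega_\lambda y)\cdot y'=\lambda\cdot\omega(y,y')$, and let
$p:=\kappa-\frac12\Omega_\lambda\xi_H$. The last identity says that
$\dot y_u=p+\Omega_\lambda y_u$. Since $y_u(0)=0$, it follows that
\[
  u=U(p,\lambda),\qquad\text{where }U(p,\lambda)(t):=e^{t\Omega_\lambda}p.
\]
The pair $(p,\lambda)$ depends only on $\xi$, so the minimizer is unique. Call
it $u_\xi$.

Finally, $\widehat E\circ U:\R^n\to\R^n$ is smooth and sends $(p,\lambda)$ to
$\xi$. By Sard's theorem, we may assume that $\xi$ is a regular value of this
map. The chain rule then gives (ii).
\end{proof}

\begin{proposition}[First variation of the energy]\label{prop:derivative}
For almost every $\xi\in\R^n$, the finite limit
\begin{equation}\label{eq:cdot}
  \dot c(\xi):=\lim_{(x,h)\to(x_0,0)}\frac{c_{x,h}(\xi)-c_{x,0}(\xi)}h
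\end{equation}
exists.
\end{proposition}

\begin{proof}
Let $\xi$ be as in Lemma~\ref{lem:generic}, and let $S:\R^n\to\U$ be a linear
right inverse of $D\widehat E(u_\xi)$. By Lemma~\ref{lem:smooth} and the
implicit function theorem, for $(x,h,u)$ near $(x_0,0,u_\xi)$ the equation
\[
  E_{x,h}(u+S\zeta)=\xi
\]
has a unique solution $\zeta=\zeta(x,h,u)$ near $0\in\R^n$, and this solution
is a $C^1$ function of $(x,h,u)$. Put $I(x,h,u):=\|u+S\zeta(x,h,u)\|^2$. For
$h\ge0$, we have
\begin{equation}\label{eq:envelope}
  c_{x,h}(\xi)\le I(x,h,u),\qquad\text{and}\qquad
  I(x,h,u)=\|u\|^2\ \text{ if }E_{x,h}(u)=\xi.
\end{equation}

Let $(x_j,h_j)\to(x_0,0)$ with $h_j>0$. By Proposition~\ref{prop:linear}, both
$c_{x_j,h_j}(\xi)$ and $c_{x_j,0}(\xi)$ tend to $\hat c(\xi)$. For large $j$,
choose controls with $E_{x_j,h_j}(u_j)=E_{x_j,0}(v_j)=\xi$ whose energies are
within $h_j^2$ of these two infima. By \eqref{eq:close} and
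Lemma~\ref{lem:generic}(i), both $u_j$ and $v_j$ converge to $u_\xi$. We may
therefore apply \eqref{eq:envelope} to them, and obtain
\[
\begin{split}
  I(x_j,h_j,u_j)-I(x_j,0,u_j)-h_j^2
  &\le c_{x_j,h_j}(\xi)-c_{x_j,0}(\xi)\\
  &\le I(x_j,h_j,v_j)-I(x_j,0,v_j)+h_j^2.
\end{split}
\]
Since $I$ is $C^1$, both bounds equal
$h_j\,\partial_hI(x_0,0,u_\xi)+o(h_j)$.
\end{proof}

\subsection{Integration along dilation rays}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We use the polar coordinates $\xi=\delta_r\theta$, where $r>0$ and $\theta$
lies on the Euclidean unit sphere $\Sph$. In these coordinates,
$d\xi=r^{Q-1}\dd r\dd\sigma(\theta)$ for a finite measure $\sigma$ on $\Sph$.
By \eqref{eq:scaling}, the set on which the limit \eqref{eq:cdot} exists is
invariant under dilations. Hence $\dot c(\theta)$ exists for $\sigma$-almost
every $\theta$.

Put $r_x=r_x(\theta):=c_{x,0}(\theta)^{-1/2}$, so that
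$\delta_r\theta\in\widehat B_x$ exactly when $r<r_x$. Choose $L$ such that
$r\le L$ on all the sets $B_{x,h}$ with $0\le h<r_0/2$. Then $r_x\le L$, and
$r_x$ is bounded away from zero by Lemma~\ref{lem:loops} with $u=0$. By
Proposition~\ref{prop:linear}, $r_x\to r_{x_0}$ uniformly on $\Sph$ as
$x\to x_0$. The same proposition shows that
\[
  \Delta:=\frac{c_{x,rh}(\theta)-c_{x,0}(\theta)}{rh}
\]
is uniformly bounded for $0<r\le2L$ and small $h>0$.

For $r$ in this range, substitute $r=r_x+hs$. The point $\delta_r\theta$ belongs
to $\widehat B_x$ exactly when $s<0$. On the other hand, \eqref{eq:scaling}
gives
\[
  \delta_r\theta\in B_{x,h}
  \iff\frac{r^2}{r_x^2}+hr^3\Delta<1
  \iff s<T:=-\frac{r^3r_x^2}{r+r_x}\,\Delta.
\]
The function $T$ of $(x,h,s,\theta)$ is bounded in absolute value by a constant
$T_*$. Thus $B_{x,h}$ and $\widehat B_x$ differ only where $|s|\le T_*$, and for
small $h$ this whole interval lies in the range $0<r\le2L$. In particular,
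$|B_{x,h}\mathbin\triangle\widehat B_x|=O(h)$. Together with
$r_x\to r_{x_0}$, this proves the first limit in \eqref{eq:moments}.

For the second limit, let $i\le k$, so that $\xi_i=r\theta_i$. Subtracting
\eqref{eq:centered} and using $dr=h\dd s$, we get
\[
  \frac1h\int_{B_{x,h}}\xi_i\dd\xi
  =\int_{\Sph}\int_{-T_*}^{T_*}
  \bigl(\mathbf 1_{\{s<T\}}-\mathbf 1_{\{s<0\}}\bigr)\,\theta_i\,r^Q
  \dd s\dd\sigma(\theta).
\]
The integrand is uniformly bounded. Fix $s$, fix $\theta$ such that
$\dot c(\theta)$ exists, and let $(x,h)\to(x_0,0)$ along any sequence. Then
\[
  r\to r_{x_0}(\theta),\qquad \Delta\to\dot c(\theta),\qquad
  T\to T_0(\theta):=-\tfrac12r_{x_0}(\theta)^4\,\dot c(\theta).
\]
So the integrand converges unless $s=T_0(\theta)$. By dominated convergence,
the integral tends to $\int_{\Sph}T_0\,\theta_i\,r_{x_0}^Q\dd\sigma$, which is
the finite number
\begin{equation}\label{eq:Lambda}
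  \Lambda_i(x_0)=-\frac12\int_{\Sph}
  \frac{\theta_i\,\dot c(\theta)}{\hat c(\theta)^{(Q+4)/2}}\dd\sigma(\theta).
\end{equation}
This number does not depend on the sequence.
\end{proof}

\subsection{Locally uniform convergence}

\begin{proof}[Proof of Theorem~A]
By Theorem~\ref{thm:moments} and Proposition~\ref{prop:reduction}, for every
$x_0\in M$ we have $A_hf(x)\to\mathcal A_\mu f(x_0)$ as $(x,h)\to(x_0,0)$.
Taking $x=x_0$ gives convergence at every point.

Given $\varepsilon>0$ and $x_0$, choose a neighborhood $V$ of $x_0$ and $h_0>0$
such that
\[
  |A_hf(x)-\mathcal A_\mu f(x_0)|\le\varepsilon,\qquad x\in V,\quad 0<h<h_0.
\]
Letting $h\downarrow0$ gives
$|\mathcal A_\mu f-\mathcal A_\mu f(x_0)|\le\varepsilon$ on $V$. Thus
$\mathcal A_\mu f$ is continuous, and
$|A_hf-\mathcal A_\mu f|\le2\varepsilon$ on $V$ for $h<h_0$. Finitely many such
neighborhoods cover any compact set, so the convergence is uniform on it.
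Finally, $A_hf$ is measurable by Fubini's theorem, because the set
$\{(x,q):d(x,q)<h\}$ is open. Convergence in $L^p_{\mathrm{loc}}(M,\mu)$
follows.
\end{proof}

\section{Further directions}

\subsection{Rates of convergence}
The passage to the limit in Theorem~\ref{thm:moments} is by dominated
convergence and gives no rate. To obtain one by this method, one would need to
estimate the measure of the directions $\theta$ whose minimizer is nearly
degenerate or nearly non-unique.

\subsection{Higher step}
The essential use of step two is in Lemma~\ref{lem:loops}, which depends on the
endpoint map \eqref{eq:model} being quadratic. The remaining argument needs a
Lipschitz bound for the rescaled squared distance, in both the endpoint and the
scale, but no analyticity. Bounds of this kind are proved in \cite{RR} for a
class of structures of higher step. It is natural to expect that the pointwise
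limit exists for the equiregular members of that class, but we do not prove
this here.

\end{document}
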